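\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\MC}{\operatorname{MC}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Laws farthest from the independent Gaussian]{A Short Coupling Proof of Schrott's Theorem on Laws Farthest from the Independent Gaussian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 49Q22; Secondary 60E15, 62H20}
\keywords{Wasserstein distance, extremal couplings, maximal covariance, Gaussian measures, conditional quantiles}

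\begin{document}

\begin{abstract}
To normalize a Wasserstein measure of dependence, one needs to know how far a joint law can be from a product measure. Schrott determined which laws on $\R^n$ with a prescribed common marginal are at maximal 2-Wasserstein distance from the standard Gaussian. We give a short, self-contained proof of his theorem, for every marginal with finite second moment and with all equality cases. We build a coupling one coordinate at a time and control it by a single one-dimensional estimate. The proof uses no Brenier maps, no geometric measure theory and no isoperimetric theorem.
\end{abstract}

\maketitle

\section{Introduction}

The dependence between random variables can be measured by the Wasserstein distance from their joint law to the product of their laws \cite{CaLa25,MoSe22}. Putting this quantity on a fixed scale leads to an extremal problem: how large can it be when the marginals are given? Let $\Pcal_2(\R^k)$ be the set of laws on $\R^k$ with finite second moment. For $\nu,\pi\in\Pcal_2(\R^k)$, the distance in question is defined by
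\[
  W_2^2(\nu,\pi):=\inf\bigl\{\E|X-Y|^2: X\sim\nu,\ Y\sim\pi\bigr\}.
\]
Catalano and Lavenant \cite[Remark~3]{CaLa25} conjectured that for two uniform marginals the extremal laws are the monotone and antimonotone ones. Schrott \cite{Sc26} solved the Gaussian version of the problem in every dimension, and Ansari \cite{An26} then proved the uniform conjecture. This note gives a simpler proof of Schrott's results.

\subsection{Gaussian result}
Let $\gamma_n$ be the standard Gaussian law on $\R^n$ and put $\gamma:=\gamma_1$. For $\mu\in\Pcal_2(\R)$, let $\Pi_n(\mu)$ consist of the laws on $\R^n$ all of whose coordinates have law $\mu$.

\begin{theorem}[Schrott]\label{thm:gaussian}
For $n\geq1$, the maximum of $W_2^2(\gamma_n,\pi)$ over $\pi\in\Pi_n(\gamma)$ is $2n-2\sqrt n$. It is attained exactly by the laws of $(\varepsilon_1Z,\dots,\varepsilon_nZ)$, where $Z\sim\gamma$ and $\varepsilon\in\{-1,1\}^n$.
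\end{theorem}

\subsection{Extension to general marginals}
The main theorem of \cite{Sc26}, restated below as Theorem~\ref{thm:general}, keeps the reference measure $\gamma_n$ and allows any $\mu\in\Pcal_2(\R)$. The diagonal coupling is always a maximizer. Further maximizers, obtained by reflecting coordinates, can occur only when $\mu$ is symmetric. We prove this theorem in full. The only outside tools are It\^o's formula and the quantile transform.

\subsection{Related literature}
Mordant and Segers \cite{MoSe22} treated jointly Gaussian couplings of two Gaussian vectors. Schrott handles arbitrary couplings by studying the Brenier potential. He bounds its distributional Laplacian with a matrix inequality, the coarea formula and Gaussian isoperimetry, and he finds the maximizers from the equality cases of Carlen and Kerce \cite{CaKe01}. From his paper we keep the level-set formula for the one-dimensional maximal covariance and the observation that nested half-spaces have the same orientation.

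The closest precursor of our method is Ansari's proof for two uniform marginals \cite{An26}. He couples the first coordinate as in the optimal transport to the diagonal, and the second by conditional quantiles. For $n=2$ our coupling is the Gaussian counterpart of his. In general it is a Knothe--Rosenblatt coupling \cite{Kn57,Ro52} with noise added at each step.

The one-dimensional inequality in Proposition~\ref{prop:noise} is not new in substance, as it can be deduced from Borell's noise stability theorem \cite{Bo85}. We prove it directly, using the gradient bound of Bakry and Ledoux \cite{BaLe96} and It\^o's formula in the manner of Barthe and Maurey \cite{BaMa00} and Eldan \cite{El15}. What we add is the induction of Proposition~\ref{prop:coupling}, which reduces every dimension and every marginal to this estimate, and a rotation argument that identifies the maximizers.

\subsection{Organization}
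Section~\ref{sec:outline} explains the idea for two Gaussian marginals. Section~\ref{sec:prelim} proves two standard facts about rearrangement on the line. Section~\ref{sec:main} contains the general theorem and its proof.

\section{Outline of the coupling argument}\label{sec:outline}

This section serves only as motivation. Let $Y=(Y_1,Y_2)$ have standard Gaussian coordinates. Since $\E|G-Y|^2=4-2\E\ip GY$ for $G\sim\gamma_2$, we look for such a $G$ with $\E\ip GY\geq\sqrt2$.

\subsection{The inequality}
The greedy choice $G_1=Y_1$ earns $\E[G_1Y_1]=1$. However, it may reveal $Y_2$ completely, and then $G_2$, which must be independent of $G_1$, earns nothing. We therefore take
\[
  G_1=\alpha Y_1+\beta N,\qquad \alpha^2+\beta^2=1,
\]
where $N\sim\gamma$ is independent of $Y$. This earns $\alpha$. Conditionally on $G_1$, we couple $G_2$ monotonically with $Y_2$. If $Y_2=Y_1$, the conditional law of $Y_2$ is Gaussian with standard deviation $\beta$, so $G_2$ earns $\beta$. Proposition~\ref{prop:noise} shows that $G_2$ earns at least $\beta$ however $Y_2$ depends on $Y_1$. The total is at least $\alpha+\beta$, which equals $\sqrt2$ for $\alpha=\beta=1/\sqrt2$.

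\subsection{The equality cases}
By the same proposition, $G_2$ earns strictly more than $\beta$ unless $|\E[Y_1Y_2]|=1$, that is, unless $Y_2=\pm Y_1$. For general marginals one more step is needed, because an antimonotone pair need not lie on a line. It consists of applying the inequality again in rotated coordinates.

\section{Preliminaries on one-dimensional rearrangement}\label{sec:prelim}

We freely enlarge the probability space by independent random variables. Let $\phi$ and $\Phi$ be the density and distribution function of $\gamma$, and set
\[
  I(p):=\phi(\Phi^{-1}(p))\quad(0<p<1),\qquad I(0):=I(1):=0.
\]
Then $I(1-p)=I(p)$. On $(0,1)$ we have $I>0$, $I'=-\Phi^{-1}$ and $I''=-1/I$. The product $II'$ is bounded, because $z\phi(z)$ is.

\subsection{Half-lines}
For $X\sim\gamma$ we have $\E[X\ind_{\{X>c\}}]=\phi(c)=I(\Prob(X>c))$. No other event of the same probability does better.

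\begin{lemma}\label{lem:halfline}
Let $X\sim\gamma$ and let $V$ be a $[0,1]$-valued random variable with mean $p$. Then
\[
  |\E[XV]|\leq I(p).
\]
Suppose that $0<p<1$ and put $c:=\Phi^{-1}(1-p)$. If $\E[XV]=I(p)$, then $V=\ind_{\{X>c\}}$ almost surely. If $\E[XV]=-I(p)$, then $V=\ind_{\{X<-c\}}$ almost surely.
\end{lemma}

\begin{proof}
The cases $p=0$ and $p=1$ are trivial. Otherwise
\[
  I(p)-\E[XV]=\E\bigl[(X-c)(\ind_{\{X>c\}}-V)\bigr],
\]
and the integrand is nonnegative. Apply this to $X$ and to $-X$.
\end{proof}

\subsection{Conditional maximal covariance}
For $\pi\in\Pcal_2(\R^n)$, let
\[
  \MC(\gamma_n,\pi):=\sup\bigl\{\E\ip GY: G\sim\gamma_n,\ Y\sim\pi\bigr\}.
\]
For a real random variable $Y\in L^2$ and a random vector $S$, define
\[
  M(Y\mid S):=\int_\R\E\,I\bigl(\Prob(Y>t\mid S)\bigr)\,dt,
  \qquad
  M(Y):=\int_\R I\bigl(\Prob(Y>t)\bigr)\,dt.
\]
Note that $M(Y)=0$ only if $Y$ is almost surely constant. Writing $Y=\int_\R(\ind_{\{Y>t\}}-\ind_{\{0>t\}})\,dt$ and using Fubini's theorem, we find for every $X\sim\gamma$ that
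\begin{equation}\label{eq:layers}
  \E[XY]=\int_\R\E[X\ind_{\{Y>t\}}]\,dt.
\end{equation}

\begin{lemma}\label{lem:quantile}
There is $X\sim\gamma$, independent of $S$, with $\E[XY]=M(Y\mid S)$. Moreover, $M(Y)=\MC(\gamma,\Law(Y))<\infty$.
\end{lemma}

\begin{proof}
Let $F_S$ be the conditional distribution function of $Y$ given $S$. Let $U$ be uniform on $(0,1)$ and independent of $(Y,S)$, and put
\[
  X:=\Phi^{-1}\bigl((1-U)F_S(Y-)+UF_S(Y)\bigr).
\]
This is the usual quantile transform \cite{Ru09}: conditionally on $S$, the variable $\Phi(X)$ is uniform and $Y=F_S^{-1}(\Phi(X))$ almost surely. Thus $X\sim\gamma$ is independent of $S$, and $\{Y>t\}=\{\Phi(X)>F_S(t)\}$ up to a null set. Hence $\E[X\ind_{\{Y>t\}}\mid S]=I(\Prob(Y>t\mid S))$, and \eqref{eq:layers} gives the first claim. Taking $S$ constant yields $M(Y)\leq\MC(\gamma,\Law(Y))<\infty$. The reverse inequality follows from \eqref{eq:layers} and Lemma~\ref{lem:halfline}.
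\end{proof}

\section{General result and proof}\label{sec:main}

Let $m_\mu$ be the mean of $\mu\in\Pcal_2(\R)$. For $\varepsilon\in\{-1,1\}^n$ and $Z\sim\mu$, write
\[
  \pi_{\varepsilon,\mu}:=\Law\bigl(m_\mu+\varepsilon_1(Z-m_\mu),\dots,m_\mu+\varepsilon_n(Z-m_\mu)\bigr).
\]

\begin{theorem}[{Schrott \cite[Theorem~4.1]{Sc26}}]\label{thm:general}
For $n\geq2$ and $\mu\in\Pcal_2(\R)$,
\[
  \sup_{\pi\in\Pi_n(\mu)}W_2^2(\gamma_n,\pi)
  =(n-1)+W_2^2\bigl(\gamma,(\sqrt n\,\mathrm{id})_\#\mu\bigr).
\]
\begin{enumerate}[label=\textup{(\roman*)}]
\item When $\mu$ is not symmetric about $m_\mu$, the supremum is attained by $\Law(Z,\dots,Z)$, $Z\sim\mu$, and by no other law.
\item When $\mu$ is symmetric about $m_\mu$, it is attained exactly by the laws $\pi_{\varepsilon,\mu}$, $\varepsilon\in\{-1,1\}^n$.
\end{enumerate}
\end{theorem}

We prove two propositions. The first bounds how much $M$ can drop when a noisy Gaussian variable is revealed. The second uses this bound to construct a coupling.

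\begin{proposition}\label{prop:noise}
Let $Y\in L^2$ be real and let $S$ be a random vector. Let $X\sim\gamma$ be independent of $S$, and let $N\sim\gamma$ be independent of $(X,Y,S)$. Put $G:=\alpha X+\beta N$, where $\alpha,\beta\geq0$ and $\alpha^2+\beta^2=1$. Then
\begin{equation}\label{eq:noise}
  M(Y\mid S,G)\geq\beta\,M(Y\mid S).
\end{equation}
If equality holds with $S$ constant and $\alpha,\beta>0$, then $|\E[XY]|=M(Y)$.
\end{proposition}

\begin{proof}
We may assume $\beta>0$. The hypotheses on $X$ and $N$ remain true conditionally on $S$, so we may also assume that $S$ is constant. It then suffices to prove
\begin{equation}\label{eq:level}
  \E\,I\bigl(\Prob(A\mid G)\bigr)\geq\beta I(p)
\end{equation}
for each event $A=\{Y>t\}$ with $p:=\Prob(A)\in(0,1)$, and to integrate over $t$.

Let $f(x):=\Prob(A\mid X=x)$ and define
\[
  u(s,x):=\E f\bigl(x+\sqrt{1-s}\,N\bigr),\qquad 0\leq s<1,\quad x\in\R.
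\]
This function is smooth, takes values in $(0,1)$ and solves $u_s+\frac12u_{xx}=0$. Differentiating the Gaussian kernel and applying Lemma~\ref{lem:halfline} gives
\begin{equation}\label{eq:gradient}
  \sqrt{1-s}\,|u_x|=\bigl|\E\bigl[Nf(x+\sqrt{1-s}\,N)\bigr]\bigr|\leq I(u).
\end{equation}
Let $B$ be a standard Brownian motion and set $k(s):=\E\,I(u(s,B_s))$, so that $k(0)=I(p)$. Given $G$, the variable $X$ is Gaussian with mean $\alpha G$ and variance $\beta^2$. Hence $\Prob(A\mid G)=\E[f(X)\mid G]=u(\alpha^2,\alpha G)$, and the left side of \eqref{eq:level} equals $k(\alpha^2)$.

By It\^o's formula and $I''=-1/I$,
\[
  d\,I(u(s,B_s))=I'(u)u_x\,dB_s-\frac{u_x^2}{2I(u)}\,ds.
\]
Both coefficients are continuous, and by \eqref{eq:gradient} they are bounded when $s$ stays away from $1$. So $k$ is continuously differentiable on $[0,1)$, and \eqref{eq:gradient} yields
\[
  k'(s)=-\E\Bigl[\frac{u_x^2}{2I(u)}(s,B_s)\Bigr]\geq-\frac{k(s)}{2(1-s)}.
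\]
Thus $k(s)/\sqrt{1-s}$ is nondecreasing. In particular $k(\alpha^2)\geq\beta k(0)$, which is \eqref{eq:level}.

Now suppose that $\alpha>0$ and that \eqref{eq:noise} is an equality. Then \eqref{eq:level} is an equality for almost every $t$ with $0<\Prob(Y>t)<1$. For such $t$, the function $k(s)/\sqrt{1-s}$ is constant on $[0,\alpha^2]$. Hence $k'(0)=-k(0)/2$, which means $|u_x(0,0)|=I(p)$. Since $u_x(0,0)=\E[Xf(X)]$, we obtain
\[
  \E[X\ind_{\{Y>t\}}]=\pm I(\Prob(Y>t)).
\]
By Lemma~\ref{lem:halfline}, up to a null set, $\{Y>t\}$ has the form $\{X>c\}$ if the sign is positive and $\{X<c'\}$ if it is negative, with $c,c'$ finite. The events $\{Y>t\}$ are nested, whereas neither of $\{X>c\}$ and $\{X<c'\}$ is almost surely contained in the other. So the sign does not depend on $t$, and \eqref{eq:layers} gives $|\E[XY]|=M(Y)$.
\end{proof}

\begin{proposition}\label{prop:coupling}
Let $Y=(Y_1,\dots,Y_n)$ be square integrable and let $S$ be a random vector. There is $G\sim\gamma_n$, independent of $S$, such that
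\[
  \E\ip GY\geq\Bigl(\sum_{i=1}^nM(Y_i\mid S)^2\Bigr)^{1/2}.
\]
\end{proposition}

\begin{proof}
We use induction on $n$. The case $n=1$ is Lemma~\ref{lem:quantile}. For $n\geq2$, put
\[
  a:=M(Y_1\mid S),\qquad b:=\Bigl(\sum_{i=2}^nM(Y_i\mid S)^2\Bigr)^{1/2},
\]
and choose $\alpha,\beta\geq0$ with $\alpha^2+\beta^2=1$ and $\alpha a+\beta b=\sqrt{a^2+b^2}$. By Lemma~\ref{lem:quantile}, there is $X\sim\gamma$, independent of $S$, with $\E[XY_1]=a$. Take $N\sim\gamma$ independent of $(X,Y,S)$ and set $G_1:=\alpha X+\beta N$. Then $G_1\sim\gamma$ is independent of $S$, and $\E[G_1Y_1]=\alpha a$.

The induction hypothesis, applied to $(Y_2,\dots,Y_n)$ and $(S,G_1)$, provides $G'\sim\gamma_{n-1}$ independent of $(S,G_1)$. Thus $G:=(G_1,G')$ has law $\gamma_n$ and is independent of $S$. By the choice of $G'$ and Proposition~\ref{prop:noise},
\begin{equation}\label{eq:step}
  \E\ip GY
  \geq\alpha a+\Bigl(\sum_{i=2}^nM(Y_i\mid S,G_1)^2\Bigr)^{1/2}
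  \geq\alpha a+\beta b=\sqrt{a^2+b^2}.
\end{equation}
This completes the induction.
\end{proof}

Let $Y\sim\pi\in\Pcal_2(\R^n)$ and let $v_1,\dots,v_n$ be any orthonormal basis of $\R^n$. Since $\gamma_n$ is invariant under orthogonal maps, Proposition~\ref{prop:coupling} with $S$ constant gives
\begin{equation}\label{eq:basis}
  \MC(\gamma_n,\pi)^2\geq\sum_{i=1}^nM\bigl(\ip{v_i}{Y}\bigr)^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\emph{Upper bound.}
Put $c_\mu:=\MC(\gamma,\mu)$, and let $Y\sim\pi\in\Pi_n(\mu)$, so that $M(Y_i)=c_\mu$ for all $i$. Expanding the squares in both distances gives
\[
  (n-1)+W_2^2\bigl(\gamma,(\sqrt n\,\mathrm{id})_\#\mu\bigr)-W_2^2(\gamma_n,\pi)
  =2\bigl(\MC(\gamma_n,\pi)-\sqrt n\,c_\mu\bigr).
\]
The right side is nonnegative by \eqref{eq:basis} in the standard basis. It remains to determine when $\MC(\gamma_n,\pi)=\sqrt n\,c_\mu$.

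\medskip
\noindent\emph{Attainment.}
In any coupling $(G,Y)$ of $\gamma_n$ and $\pi_{\varepsilon,\mu}$ we can write $Y_i=m_\mu+\varepsilon_i(Z-m_\mu)$ with $Z\sim\mu$. As $\ip G\varepsilon/\sqrt n\sim\gamma$,
\[
  \E\ip GY=\E\bigl[\ip G\varepsilon Z\bigr]\leq\sqrt n\,c_\mu.
\]
So $\pi_{\varepsilon,\mu}$ attains the bound whenever it belongs to $\Pi_n(\mu)$. This is the case for $\varepsilon=(1,\dots,1)$, and for every $\varepsilon$ if $\mu$ is symmetric about $m_\mu$.

\medskip
\noindent\emph{Equality cases.}
Let $Y\sim\pi\in\Pi_n(\mu)$ with $\MC(\gamma_n,\pi)=\sqrt n\,c_\mu$. Run the construction of Proposition~\ref{prop:coupling} with $S$ constant. Here $a=c_\mu$ and $b=\sqrt{n-1}\,c_\mu$, so we may take $\alpha=\sqrt{1/n}$ and $\beta=\sqrt{1-1/n}$, both positive. Since $\E\ip GY\leq\sqrt n\,c_\mu$, equality holds throughout \eqref{eq:step}. Hence $M(Y_i\mid G_1)=\beta M(Y_i)$ for every $i\geq2$. By Proposition~\ref{prop:noise} and $\E[XY_1]=c_\mu$, there is $\varepsilon\in\{-1,1\}^n$ with $\varepsilon_1=1$ such that
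\[
  \E[XY_i]=\varepsilon_ic_\mu,\qquad i=1,\dots,n.
\]
Complete $v_1:=\varepsilon/\sqrt n$ to an orthonormal basis. Then
\[
  M\bigl(\ip{v_1}Y\bigr)\geq\E\bigl[X\ip{v_1}Y\bigr]=\sqrt n\,c_\mu=\MC(\gamma_n,\pi).
\]
The first term in \eqref{eq:basis} therefore exhausts the left side, and all other terms vanish. So $\ip{v_i}Y$ is almost surely constant for $i\geq2$, and $Y-\E Y$ is almost surely a multiple of $\varepsilon$. In other words,
\[
  Y_i-m_\mu=\varepsilon_i(Y_1-m_\mu),\qquad i=1,\dots,n,
\]
and $\pi=\pi_{\varepsilon,\mu}$. If some $\varepsilon_i$ equals $-1$, then $Y_1$ and $2m_\mu-Y_1$ both have law $\mu$, so $\mu$ is symmetric about $m_\mu$. This proves (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gaussian}]
The case $n=1$ is trivial. For $n\geq2$, use part (ii) with $\mu=\gamma$. Here $c_\gamma=1$, so the maximal value is $2n-2\sqrt n\,c_\gamma=2n-2\sqrt n$.
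\end{proof}

\begin{thebibliography}{99}

\bibitem{An26}
J.~Ansari, \emph{Copulas farthest from independence in quadratic Wasserstein distance}, arXiv:2609.23940, 2026.

\bibitem{BaLe96}
D.~Bakry and M.~Ledoux, \emph{L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator}, Invent. Math. \textbf{123} (1996), 259--281.

\bibitem{BaMa00}
F.~Barthe and B.~Maurey, \emph{Some remarks on isoperimetry of Gaussian type}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{36} (2000), 419--434.

\bibitem{Bo85}
C.~Borell, \emph{Geometric bounds on the Ornstein--Uhlenbeck velocity process}, Z. Wahrsch. Verw. Gebiete \textbf{70} (1985), 1--13.

\bibitem{CaKe01}
E.~A. Carlen and C.~Kerce, \emph{On the cases of equality in Bobkov's inequality and Gaussian rearrangement}, Calc. Var. Partial Differential Equations \textbf{13} (2001), 1--18.

\bibitem{CaLa25}
M.~Catalano and H.~Lavenant, \emph{Measures of dependence based on Wasserstein distances}, preprint, 2025.

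\bibitem{El15}
R.~Eldan, \emph{A two-sided estimate for the Gaussian noise stability deficit}, Invent. Math. \textbf{201} (2015), 561--624.

\bibitem{Kn57}
H.~Knothe, \emph{Contributions to the theory of convex bodies}, Michigan Math. J. \textbf{4} (1957), 39--52.

\bibitem{MoSe22}
G.~Mordant and J.~Segers, \emph{Measuring dependence between random vectors via optimal transport}, J. Multivariate Anal. \textbf{189} (2022), 104912.

\bibitem{Ro52}
M.~Rosenblatt, \emph{Remarks on a multivariate transformation}, Ann. Math. Statist. \textbf{23} (1952), 470--472.

\bibitem{Ru09}
L.~R\"uschendorf, \emph{On the distributional transform, Sklar's theorem, and the empirical copula process}, J. Statist. Plann. Inference \textbf{139} (2009), 3921--3927.

\bibitem{Sc26}
S.~Schrott, \emph{Couplings farthest from the independent Gaussian}, arXiv:2609.10467, 2026.

\end{thebibliography}

\end{document}
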